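\documentclass{amsart}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ube}{\underline{\mathbf e}}
\newcommand{\ubo}{\underline{\mathbf o}}
\newcommand{\ubu}{\underline{\mathbf u}}
\newcommand{\ubx}{\underline{\mathbf x}}
\newcommand{\type}[1]{^{[#1]}}
\newcommand{\wec}[1]{\langle#1\rangle}

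\begin{document}

\title{Parallelepipeds and nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Host and Kra introduced parallelepiped structures as the setting in which
the third Gowers norm makes sense. They determined which of these
structures are coset spaces of $2$-step nilpotent groups, and proved that
all of them embed in such a coset space. We give a short proof of these
results from the axioms. The parallelepipeds are described by a linear
equation for a function of two points, and the required group elements are
read off from the zero set of this function. A finite structure is
embedded in a finite coset space.
\end{abstract}

\maketitle

\section{Introduction}

The norms that Gowers~\cite{G} devised to prove Szemer\'edi's Theorem are
sums over parallelograms, parallelepipeds, and their analogs in higher
dimensions. For a function $f$ on $\Z/N\Z$, the third of them is given by
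$$
\|f\|_{U_3}^8=\sum_{\ubx}\ \prod_{\epsilon\in\{0,1\}^3}
C^{\epsilon_1+\epsilon_2+\epsilon_3}f(x_\epsilon)\ ,
$$
where $C$ is complex conjugation and $\ubx$ runs through the
parallelepipeds $x_\epsilon=n+\epsilon_1t_1+\epsilon_2t_2+\epsilon_3t_3$.
Its counterpart in ergodic theory is governed by $2$-step nilpotent
groups~\cite{HK0}.

Host and Kra~\cite{HK} found a purely algebraic reason for the presence of
these groups. They considered an arbitrary set $X$, with a family of
`parallelepipeds' obeying a few axioms under which the formula above still
defines a norm. Coset spaces of $2$-step nilpotent groups give examples,
called nilparallelepiped structures, and the main result of~\cite{HK} is a
converse in three parts. A parallelepiped structure is of this type
exactly when a certain group of permutations of $X$ is transitive. This
happens exactly when certain exact sequences of abelian groups split.
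Finally, although the sequences need not split~\cite[Example~6]{HK}, every
parallelepiped structure embeds in a nilparallelepiped structure. These
are Theorems~\ref{th:structure}, \ref{th:split} and~\ref{th:embed}, both
in~\cite{HK} and below. We prove all three in their original generality,
with no finiteness or topological hypothesis, and using nothing beyond
elementary group theory.

Here is the idea. The set $X$ projects onto an abelian group $B$. A pair
$(x,y)$ whose projections differ by $s$ has an invariant $\delta(x,y)$ in
an abelian group $P_s$, and parallelepipeds are characterized by the
vanishing of the alternating sum of $\delta$ over four parallel edges. Let
$F$ be the group of permutations of $X$ that take parallelepipeds to
parallelepipeds when they are applied to the two ends of an edge. Its
orbits are the fibers over $B$, it is a subgroup of every $P_s$, and
$$
\delta(x+u,y+v)=\delta(x,y)+v-u\qquad(u,v\in F)\ .
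$$
If for a given $s$ we could always solve $\delta(x,y)=0$ for $y$, then
$x\mapsto y$ would be one of the permutations that we need. The only
obstacle is that $\delta(x,y)$ covers a single coset of $F$ as $y$ runs
through a fiber. So we glue the groups $P_s$ together along $F$, enlarge
each fiber to a copy of the resulting group, and solve the equation there.

The original proof is the only one we know of the embedding theorem in
this generality. We keep its plan of enlarging the fibers to gain
transitivity. We also take from it, and reprove, the group attached to a
parallelogram structure, the use of this group on sets of parallel edges,
the commutator argument in Lemma~\ref{lem:groups}, and
formula~\eqref{eq:move}. Three parts of that proof are no longer needed.
\begin{itemize}
\item
\emph{The calculus of vertical parallelograms.} In~\cite[Sections~5
and~6]{HK}, $F$ is a group of classes of parallelograms. Separate
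computations with these classes show that it acts on $X$, determine its
effect on parallelepipeds, show that it contains the commutators, and
identify it with a subgroup of each $P_s$. Here $F$ acts by definition, it
contains the commutators because two adjacent faces meet in an edge, and
the rest comes from one degenerate parallelepiped
(Proposition~\ref{prop:key}).
\item
\emph{The theory of cube groups.} The proof of Theorem~\ref{th:structure}
in~\cite{HK} uses the fact that coset spaces satisfy the axioms, and
through it the analysis of the Hall--Petresco cube groups
in~\cite[Section~3]{HK}. We use only the generators of these groups.
\item
\emph{Divisible groups.} In~\cite{HK}, Theorem~\ref{th:embed} is deduced
from Theorem~\ref{th:split} by embedding $F$ in a divisible, hence
injective, group. Our proof of Theorem~\ref{th:embed} uses neither
Theorem~\ref{th:split} nor injectivity. As a by-product, the ambient
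structure is finite, of explicit size, when $X$ is finite.
\end{itemize}

Parallelepiped structures have since grown into the theory of nilspaces of
Antol\'\i n Camarena and Szegedy~\cite{CS}; see also~\cite{C,GMV,BR}. That
theory constructs the fiber group in all dimensions
(\cite[Theorem~3.2.19]{C}, \cite[Theorem~5.4]{GMV}) and relates the
lifting of translations to the splitting of
extensions~\cite[Section~3.3.4]{C}. In its language, our $F$ is the group
of translations of height~$2$, which is known to coincide with the fiber
group once the latter has been constructed. We gain by taking it as the
definition. The vertex by vertex reduction in our proof of
Theorem~\ref{th:structure} is also familiar there (see~\cite{CS}
and~\cite[Section~2.2]{C}), and the gluing of the groups $P_s$ is the
usual way of killing extension classes in homological algebra. Recently,
Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS} embedded every
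compact nilspace of finite rank, of any step, in a connected nilmanifold.
Their proof builds on the theory of free nilspaces. Their result does not
contain Theorem~\ref{th:embed}, in which $X$ is an arbitrary set and $B$
is left unchanged.

\subsection{Notation}
Let $X\type k$ be the set of families $(x_\epsilon)$ of points of $X$
indexed by the vertices $\epsilon$ of the cube $\{0,1\}^k$. We write
$\bx=(x_{00},x_{01},x_{10},x_{11})$ for an element of $X\type2$. An
element $\ubx$ of $X\type3$ is also written $(\bx,\by)$, where $\bx$ and
$\by$ are its faces $\epsilon_1=0$ and $\epsilon_1=1$. Maps and operations
are applied to such families coordinatewise.

Set $|\epsilon|=\epsilon_1+\dots+\epsilon_k$. For a family
$a=(a_\epsilon)$ in an abelian group, let
$$
\partial a=\sum_\epsilon(-1)^{|\epsilon|}a_\epsilon\ .
$$
Thus $\partial(\ba,\bb)=\partial\ba-\partial\bb$, and an isometry of the
cube changes $\partial$ at most by a sign.

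For an element $g$ of a group $G$ and $\alpha\subset\{0,1\}^k$, the family
$g^\alpha\in G\type k$ equals $g$ on $\alpha$ and $1$ elsewhere. When $G$
acts on $X$, it transforms an element of $X\type k$ by applying $g$ at the
vertices of $\alpha$.

\section{Parallelograms}

\begin{definition}
A \emph{parallelogram structure} on a nonempty set $X$ is a set
$\CP\subset X\type2$ with the following properties.
\begin{enumerate}
\item The relation $(a,b)\sim(c,d)$, meaning $(a,b,c,d)\in\CP$, is an
equivalence relation on $X^2$.
\item If $(a,b)\sim(c,d)$, then $(a,c)\sim(b,d)$.
\item Given $a,b,c\in X$, some $d\in X$ satisfies $(a,b)\sim(c,d)$.
\end{enumerate}
\end{definition}

The point $d$ need not be unique, so these are the weak parallelogram
structures of~\cite{HK}.

\begin{lemma}\label{lem:para}
Let $\CP$ be a parallelogram structure on $X$. There are an abelian group
$B$ and a surjection $\pi\colon X\to B$ such that
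$$
\CP=\{\bx\in X\type2\colon\partial\pi(\bx)=0\}\ .
$$
Any map $\phi$ from $X$ to an abelian group that satisfies
$\partial\phi(\bx)=0$ for all $\bx\in\CP$ has the form
$r\circ\pi+\text{constant}$, where $r$ is a homomorphism.
\end{lemma}

\begin{proof}
Let $B=X^2/{\sim}$ and let $\wec{a,b}$ be the class of $(a,b)$. By~(iii),
each class has a representative with any prescribed first point. Put
$\wec{a,b}+\wec{b,c}=\wec{a,c}$. This is well defined: if
$\wec{a,b}=\wec{a',b'}$ and $\wec{b,c}=\wec{b',c'}$, then~(ii) gives
$\wec{a,a'}=\wec{b,b'}=\wec{c,c'}$ and hence $\wec{a,c}=\wec{a',c'}$. The
addition is associative, the class $\wec{a,a}$ (independent of $a$
by~(ii)) is neutral, and $\wec{b,a}$ is the opposite of $\wec{a,b}$. To
see that it is commutative, take $d$ with $\wec{a,d}=\wec{b,c}$. Then
$\wec{a,b}=\wec{d,c}$, and so
$\wec{b,c}+\wec{a,b}=\wec{a,d}+\wec{d,c}=\wec{a,c}$.

Fix $o\in X$ and set $\pi(a)=\wec{o,a}$. Then $\pi$ is onto and
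$\wec{a,b}=\pi(b)-\pi(a)$, which gives the description of $\CP$. For the
last assertion, take $r(\wec{a,b})=\phi(b)-\phi(a)$.
\end{proof}

We call $B$ the \emph{base}, and the sets $\pi^{-1}(b)$ the \emph{fibers}.
Conversely, if $\pi$ is any surjection onto an abelian group $B$, the
equation $\partial\pi(\bx)=0$ clearly defines a parallelogram structure
with base $B$.

\section{Parallelepipeds}

\subsection{The axioms}

\begin{definition}\label{def:pp}
A \emph{parallelepiped structure} on $X$ consists of a parallelogram
structure $\CP$ and a set $\CQ\subset X\type3$ with the following
properties.
\begin{enumerate}
\item All six faces of an element of $\CQ$ lie in $\CP$.
\item The isometries of the cube $\{0,1\}^3$ preserve $\CQ$.
\item The relation $\bx\approx\by$, meaning $(\bx,\by)\in\CQ$, is an
equivalence relation on~$\CP$.
\item Let points $x_\epsilon$ be given for $\epsilon\neq111$, such that
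the three faces through $000$ lie in $\CP$. Then exactly one point
$x_{111}$ completes them to an element of $\CQ$.
\end{enumerate}
\end{definition}

Because of the uniqueness in~(iv), these structures are called strong
in~\cite{HK}, where this is the standing hypothesis for the three
theorems. From now on, $(\CP,\CQ)$ is a parallelepiped structure on $X$,
and $\pi\colon X\to B$ is given by Lemma~\ref{lem:para}.

\begin{lemma}\label{lem:close}
If $\bx\approx\by$, then $\pi(y_\epsilon)-\pi(x_\epsilon)$ does not depend
on $\epsilon$. Conversely, given $\bx\in\CP$ and $s\in B$, any points
$y_{00},y_{01},y_{10}$ with $\pi(y_\epsilon)-\pi(x_\epsilon)=s$ extend in
exactly one way to a family $\by$ with $\bx\approx\by$.
\end{lemma}

\begin{proof}
For adjacent vertices $\epsilon,\eta$ of the square, the face
$(x_\epsilon,x_\eta,y_\epsilon,y_\eta)$ lies in $\CP$ if and only if
$\pi(y_\epsilon)-\pi(x_\epsilon)=\pi(y_\eta)-\pi(x_\eta)$. Now apply
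axioms~(i) and~(iv).
\end{proof}

\subsection{Nilparallelepiped structures}
Let $K$ and $\Gamma$ be subgroups of a group $G$ such that
\begin{equation}\label{eq:nil}
[G,G]\subset K\subset Z(G)\quad\text{and}\quad\Gamma\cap K=\{1\}\ .
\end{equation}
In particular, $G$ is $2$-step nilpotent. Let $H_3\subset G\type3$ be the
group generated by the $g^\alpha$ and the $u^\beta$, where $g\in G$,
$u\in K$, $\alpha$ is a face of the cube and $\beta$ is an edge. Define
$H_2\subset G\type2$ in the same way, with $\alpha$ a side of the square
and $\beta$ a vertex. In the notation of~\cite{HK},
$H_2=G\type{2,1}K\type2$ and $H_3=G\type{3,2}K\type{3,1}$.

\begin{definition}
The structure $(\CP,\CQ)$ is the \emph{nilparallelepiped structure}
associated to $(G,K,\Gamma)$ if $X$ is identified with $G/\Gamma$ in such
a way that $\CP$ and $\CQ$ are the images of $H_2$ and $H_3$.
\end{definition}

\subsection{Two groups of permutations}

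\begin{definition}
The \emph{structure group} $\CG$ is the group of permutations $g$ of $X$
such that $g^\alpha\CQ=\CQ$ for every face $\alpha$. The \emph{fiber
group} $F$ is the group of permutations $u$ of $X$ such that
$u^\beta\CQ=\CQ$ for every edge $\beta$.
\end{definition}

By axiom~(ii), it suffices to test one face or one edge.

\begin{lemma}\label{lem:groups}\strut
\begin{enumerate}
\item A permutation $g$ lies in $\CG$ if and only if $\bx\approx g\bx$ for
all $\bx\in\CP$. In this case $\pi(gx)-\pi(x)$ is a constant, which we
call the \emph{shift} of $g$.
\item We have $[\CG,\CG]\subset F\subset Z(\CG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $g\in\CG$, apply it to the second face of $(\bx,\bx)$. Conversely,
suppose that $\bx\approx g\bx$ for all $\bx\in\CP$. Taking $\bx=(a,b,a,b)$
in Lemma~\ref{lem:close} shows that $\pi(gx)-\pi(x)$ is constant. Hence
$\by\in\CP$ if and only if $g\by\in\CP$. By axiom~(iii), $\bx\approx\by$
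is then equivalent to $\bx\approx g\by$, and so $g\in\CG$.

(ii) A face is a disjoint union of two edges, so $F\subset\CG$. Next we
use the identity $[g^\alpha,h^\beta]=[g,h]^{\alpha\cap\beta}$. Two
adjacent faces meet in an edge, so $[\CG,\CG]\subset F$. The face
$\epsilon_1=1$ meets the edge $\{011,111\}$ in the vertex $111$. Thus for
$g\in\CG$, $u\in F$ and $x\in X$, the constant parallelepiped
$(x,\dots,x)$ gives $(x,\dots,x,[g,u]x)\in\CQ$. By axiom~(iv),
$[g,u]x=x$.
\end{proof}

\section{Description of parallelepipeds by an equation}

\begin{notation}
For $s\in B$, let $X_s=\{(x,y)\in X^2\colon\pi(y)-\pi(x)=s\}$.
\end{notation}

These sets partition $X^2$, so we may use one letter for the following
maps.

\begin{proposition}\label{prop:delta}
For each $s\in B$, there are an abelian group $P_s$ and a surjection
$\delta\colon X_s\to P_s$ such that, for any four pairs
$(x_\epsilon,y_\epsilon)\in X_s$,
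\begin{equation}\label{eq:delta}
\bx\approx\by\iff\partial\delta(\bx,\by)=0\ .
\end{equation}
Here $\delta(\bx,\by)$ is the family
$(\delta(x_\epsilon,y_\epsilon))_\epsilon$.
\end{proposition}

\begin{proof}
Let $\CQ_s$ be the set of families $((x_\epsilon,y_\epsilon))_\epsilon$ in
$X_s\type2$ with $\bx\approx\by$. We check that $\CQ_s$ is a parallelogram
structure on $X_s$; the group and the surjection are then those of
Lemma~\ref{lem:para}.

A cyclic permutation of the axes of the cube gives
$$
(a,b,c,d)\approx(a',b',c',d')\iff(a,a',b,b')\approx(c,c',d,d')\ .
$$
Any two pairs $(a,a'),(b,b')\in X_s$ satisfy $(a,a',b,b')\in\CP$. So the
relation that $\CQ_s$ defines on $X_s^2$ is a restriction of $\approx$,
and is an equivalence relation. The second axiom follows by exchanging the
last two axes. For the third, given three pairs
$(x_\epsilon,y_\epsilon)\in X_s$, $\epsilon\ne11$, choose $x_{11}$ with
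$\bx\in\CP$ and apply Lemma~\ref{lem:close}.
\end{proof}

\section{The fiber group}

\subsection{The action of $F$}

\begin{proposition}\label{prop:orbits}
The orbits of $F$ are the fibers.
\end{proposition}

\begin{proof}
Applying $u\in F$ to the edge $\{011,111\}$ of $(x,\dots,x)$ produces the
face $(x,x,x,ux)$, and so $\pi(ux)=\pi(x)$.

Conversely, let $\pi(a)=\pi(a')$. By Lemma~\ref{lem:close}, for each
$x\in X$ there is a unique $x'\in X$ with
\begin{equation}\label{eq:move}
(a,a,a,a')\approx(x,x,x,x')\ .
\end{equation}
Set $ux=x'$; in particular $ua=a'$. By~\eqref{eq:delta},
relation~\eqref{eq:move} says that $\pi(x)=\pi(x')$ and
$\delta(a,x)=\delta(a',x')$. This condition is symmetric in $(a,x)$ and
$(a',x')$, so $u$ is a permutation, whose inverse is obtained by
exchanging $a$ and $a'$. Axiom~(iii) gives $(x,x,x,ux)\approx(y,y,y,uy)$
for all $x,y\in X$, that is, $\delta(ux,uy)=\delta(x,y)$.
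By~\eqref{eq:delta}, replacing $(x_{11},y_{11})$ by $(ux_{11},uy_{11})$
does not affect whether $\bx\approx\by$. Hence $u\in F$.
\end{proof}

\begin{proposition}\label{prop:key}
The group $F$ is abelian and acts freely. For each $s\in B$, there is an
injective homomorphism $j_s\colon F\to P_s$ such that
$$
\delta(ux,vy)=\delta(x,y)+j_s(v)-j_s(u)
\quad\text{for all }(x,y)\in X_s\text{ and }u,v\in F\ .
$$
\end{proposition}

\begin{proof}
Let $(x,y),(x',y')\in X_s$. By~\eqref{eq:delta},
$$
(x,x,x',x')\approx(y,y,y',y')\ .
$$
Apply $u$ to the edge $\{001,011\}$ of this parallelepiped and $v$ to the
edge $\{101,111\}$. We get $(x,ux,x',ux')\approx(y,vy,y',vy')$, which
by~\eqref{eq:delta} means that
$$
J(u,v)=\delta(ux,vy)-\delta(x,y)
$$
does not depend on $(x,y)\in X_s$. Therefore $J\colon F\times F\to P_s$ is
a homomorphism. Applying $u$ to the edge $\{011,111\}$ instead, we get
$J(u,u)=0$. So the formula holds with $j_s(v)=J(1,v)$.

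If $v$ fixes a point, then $j_s(v)=0$. If $j_s(v)=0$, then for every
$(x,y)\in X_s$, equation~\eqref{eq:delta} shows that $(x,x,x,x)$ is
equivalent to both $(y,y,y,y)$ and $(y,y,y,vy)$. By axiom~(iv), $v$ is
then the identity. Thus the action is free, $j_s$ is injective, and $F$ is
abelian because $P_s$ is.
\end{proof}

\begin{notation}
We now write $F$ additively, write $x+u$ for $ux$, and regard $F$ as a
subgroup of each $P_s$. The formula becomes
\begin{equation}\label{eq:key}
\delta(x+u,y+v)=\delta(x,y)+v-u\ .
\end{equation}
\end{notation}

\begin{corollary}\label{cor:key}\strut
\begin{enumerate}
\item For $\ubx\in\CQ$ and $\ubu\in F\type3$, we have $\ubx+\ubu\in\CQ$ if
and only if $\partial\ubu=0$.
\item For each $s\in B$, the formula
$q_s\bigl(\delta(x',y')-\delta(x,y)\bigr)=\pi(x')-\pi(x)$ defines an exact
sequence
\begin{equation}\label{eq:exact}
0\longrightarrow F\longrightarrow P_s
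\overset{q_s}{\longrightarrow}B\longrightarrow0\ .
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), substitute~\eqref{eq:key} in~\eqref{eq:delta}. For~(ii), the
homomorphism $q_s$ is given by Lemma~\ref{lem:para}, applied to $\CQ_s$
and the map $(x,y)\mapsto\pi(x)$. It is onto because $\pi$ is. Two pairs
in $X_s$ satisfy $\pi(x')=\pi(x)$ exactly when $(x',y')=(x+u,y+v)$ for
some $u,v\in F$. So by~\eqref{eq:key} the kernel is $F$.
\end{proof}

\begin{remark}
These are the objects of~\cite{HK}. There the structure group is defined
by the condition in Lemma~\ref{lem:groups}(i), and $P_s$ and $q_s$ are as
above, the class of a parallelogram $(x,y,x',y')$ being
$\delta(x',y')-\delta(x,y)$. The fiber group is defined as $\ker q_0$. An
element $u$ of it sends $x$ to the point $x'$ with
$\delta(x,x')-\delta(x,x)=u$, and is identified with
$\delta(x,uy)-\delta(x,y)\in P_s$. By~\eqref{eq:key}
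and~\eqref{eq:exact}, the group, its action and its inclusions in the
$P_s$ agree with ours.
\end{remark}

\subsection{Structure Theorem}

\begin{theorem}\label{th:structure}
Let $G$ be a group with $F\subset G\subset\CG$ that is transitive on $X$,
and let $\Gamma$ be the stabilizer in $G$ of a point $o$. Under the
identification $g\Gamma\mapsto go$, the structure $(\CP,\CQ)$ is the
nilparallelepiped structure associated to $(G,F,\Gamma)$.

Consequently, the following are equivalent: $(\CP,\CQ)$ is a
nilparallelepiped structure; $\CG$ is transitive on $X$; every $s\in B$ is
the shift of an element of $\CG$.
\end{theorem}

\begin{proof}
Conditions~\eqref{eq:nil} hold with $K=F$, by Lemma~\ref{lem:groups} and
because $F$ acts freely. The generators of $H_3$ preserve $\CQ$, and so
$H_3\,\ubo\subset\CQ$, where $\ubo=(o,\dots,o)$.

Conversely, we move a given element of $\CQ$ to $\ubo$ by means of $H_3$.
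Treat the vertices $\epsilon\ne111$ in order of increasing $|\epsilon|$.
At each step we bring the entry at $\epsilon$ to $o$ by acting on
$\alpha=\{\eta\colon\eta_i\geq\epsilon_i\text{ for all }i\}$, a set that
contains no vertex treated earlier. If $|\epsilon|\leq1$, then $\alpha$ is
a face or the union of two opposite faces, and we use the transitivity of
$G$. If $|\epsilon|=2$, then $\alpha$ is an edge. In this case the other
three entries of the face through $000$ and $\epsilon$ already equal $o$,
so the entry at $\epsilon$ lies in the fiber of $o$, and we use $F$
(Proposition~\ref{prop:orbits}). At the end seven entries equal $o$, and
by axiom~(iv) so does the eighth. Thus $\CQ=H_3\,\ubo$.

Restriction to the face $\epsilon_1=0$ maps $\CQ$ onto $\CP$. It also maps
$H_3$ onto $H_2$, as one sees on the generators. Hence
$\CP=H_2\,(o,o,o,o)$.

Taking $G=\CG$ shows that the structure is a nilparallelepiped structure
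if $\CG$ is transitive. The converse holds because left translations of
$G/\Gamma$ belong to $\CG$. Finally, $F\subset\CG$ is transitive on each
fiber, so $\CG$ is transitive if and only if all shifts occur.
\end{proof}

\section{Conditions for transitivity}

\subsection{Enlarging the fibers}

\begin{definition}
Let $(\CP',\CQ')$ be a parallelepiped structure on a set $X'\supset X$.
The structure $(\CP,\CQ)$ is \emph{embedded} in it if
$\CP=\CP'\cap X\type2$, $\CQ=\CQ'\cap X\type3$, the set $X$ meets every
fiber of $X'$, and an element of $\CQ'$ with seven entries in $X$ has all
its entries in $X$.
\end{definition}

Let $E$ be an abelian group containing $F$. Let $X_E$ be the set of formal
sums $x+e$, with $x\in X$ and $e\in E$, where $(x+u)+e$ is identified with
$x+(u+e)$ for $u\in F$. It contains $X$ as the set of sums $x+0$, and
$X_F=X$. Put $\pi(x+e)=\pi(x)$. Since $F$ acts freely and transitively on
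each fiber of $X$, so does $E$ on each fiber of $X_E$. Let $\CP_E$ be the
parallelogram structure defined by $\pi\colon X_E\to B$, and let
$$
\CQ_E=\{\ubx+\ube\colon\ubx\in\CQ,\ \ube\in E\type3,\ \partial\ube=0\}\ .
$$

\begin{proposition}\label{prop:enlarge}
The pair $(\CP_E,\CQ_E)$ is a parallelepiped structure on $X_E$, and
$(\CP,\CQ)$ is embedded in it.
\end{proposition}

\begin{proof}
Suppose that $\ubx+\ube=\ubx'+\ube'$ with $\ubx,\ubx'\in\CQ$. Then
$\ubx'=\ubx+\ubu$ and $\ube=\ubu+\ube'$ for some $\ubu\in F\type3$, and
$\partial\ubu=0$ by Corollary~\ref{cor:key}(i). Hence for all $\ubx\in\CQ$
and $\ube\in E\type3$,
\begin{equation}\label{eq:QE}
\ubx+\ube\in\CQ_E\iff\partial\ube=0\ .
\end{equation}

Axioms~(i) and~(ii) are clear, as are the reflexivity and symmetry of the
relation $\approx_E$ defined by $\CQ_E$. For transitivity, let
$\bx+\ba\approx_E\by+\bb\approx_E\bt$, where $\bx\approx\by$ and
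$\partial\ba=\partial\bb$. By Lemma~\ref{lem:close}, there is
$\bz\in X\type2$ with $\by\approx\bz$ and $\pi(\bz)=\pi(\bt)$. Write
$\bt=\bz+\bc$. By~\eqref{eq:QE}, $\partial\bc=\partial\bb=\partial\ba$.
Since $\bx\approx\bz$, we conclude that $\bx+\ba\approx_E\bt$.

If seven points $x_\epsilon+e_\epsilon$ satisfy the hypothesis of
axiom~(iv), then so do the points $x_\epsilon$. Complete the latter to
$\ubx\in\CQ$. By axiom~(i), a completion in $X_E$ has the form
$x_{111}+e_{111}$, and by~\eqref{eq:QE} exactly one value of $e_{111}$
works. This proves axiom~(iv). When the seven $e_\epsilon$ vanish, so does
$e_{111}$. Thus an element of $\CQ_E$ with seven entries in $X$ belongs to
$\CQ$. The remaining conditions for an embedding hold by construction.
\end{proof}

The next lemma is the only construction of elements with a prescribed
shift that we need.

\begin{lemma}\label{lem:zero}
Let $s\in B$ and let $r\colon P_s\to E$ be a homomorphism that is the
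identity on $F$. Then the structure group of $X_E$ has an element with
shift $s$.
\end{lemma}

\begin{proof}
For $(x,y)\in X_s$ and $a,b\in E$, set
$$
D(x+a,y+b)=r\delta(x,y)+b-a\ .
$$
This is well defined by~\eqref{eq:key}. In the equation $D=0$, each of $a$
and $b$ determines the other. So the zero set of $D$ is the graph of a
permutation $g$ of $X_E$, and $g$ adds $s$ to $\pi$.

Take an element $\bx+\ba$ of $\CP_E$, with $\bx\in\CP$. By
Lemma~\ref{lem:close}, choose $\by$ with $\bx\approx\by$ and
$(x_\epsilon,y_\epsilon)\in X_s$ for all $\epsilon$. Then
$g(\bx+\ba)=\by+\bb$, where $\bb=\ba-r\delta(\bx,\by)$.
By~\eqref{eq:delta}, $\partial\bb=\partial\ba$. Thus
$\bx+\ba\approx_E g(\bx+\ba)$, and Lemma~\ref{lem:groups}(i), applied to
$X_E$, shows that $g$ lies in the structure group.
\end{proof}

\subsection{Splitting}

\begin{theorem}\label{th:split}
An element $s\in B$ is the shift of an element of $\CG$ if and only if the
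sequence~\eqref{eq:exact} splits. Thus transitivity of $\CG$ is equivalent
to the splitting of all these sequences.
\end{theorem}

\begin{proof}
The sequence splits if and only if some homomorphism $r\colon P_s\to F$ is
the identity on $F$. Given such an $r$, apply Lemma~\ref{lem:zero} with
$E=F$.

Conversely, let $g\in\CG$ have shift $s$, and define $\phi\colon X_s\to F$
by $y=gx+\phi(x,y)$. If $\bx\approx\by$ and the pairs
$(x_\epsilon,y_\epsilon)$ lie in $X_s$, then also $\bx\approx g\bx$, and
Corollary~\ref{cor:key}(i) gives $\partial\phi(\bx,\by)=0$. By
Lemma~\ref{lem:para} applied to $\CQ_s$, we have
$\phi=r\circ\delta+\text{constant}$ for a homomorphism $r\colon P_s\to F$.
Replacing $y$ by $y+u$ adds $u$ to both $\phi$ and $\delta$, so $r(u)=u$
for all $u\in F$.

The last assertion now follows from Theorem~\ref{th:structure}.
\end{proof}

Under either of the following hypotheses, every extension of $B$ by $F$
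in the category of abelian groups splits.

\begin{corollary}
A parallelepiped structure whose fiber group is injective, or whose base
is projective, is a nilparallelepiped structure.
\end{corollary}

\subsection{Embeddings}

\begin{theorem}\label{th:embed}
Any parallelepiped structure is embedded in some nilparallelepiped
structure. If $X$ is finite and $B$ is generated by $d$ elements, then the
latter can be chosen to be a coset space of a finite group, with
$|X|\,|B|^d$ points.
\end{theorem}

\begin{proof}
Let $S$ be a set of generators of $B$, for example $B$ itself. Glue the
groups $P_s$, $s\in S$, along $F$:
$$
E=\Bigl(F\oplus\bigoplus_{s\in S}P_s\Bigr)\Big/N\ ,\qquad
N=\Bigl\{\Bigl(-\sum_s u_s,\ (u_s)_{s}\Bigr)\colon
(u_s)_s\in\bigoplus_{s\in S}F\Bigr\}\ .
$$
The first summand $F$ meets $N$ only in $0$, so it is a subgroup of $E$.
Each natural map $P_s\to E$ is the identity on $F$. By
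Lemma~\ref{lem:zero}, every $s\in S$ is the shift of an element of the
structure group of $X_E$. The shifts form a subgroup of $B$, so all of
them occur. By Theorem~\ref{th:structure}, $(\CP_E,\CQ_E)$ is a
nilparallelepiped structure, and $(\CP,\CQ)$ is embedded in it by
Proposition~\ref{prop:enlarge}.

By~\eqref{eq:exact}, $E/F$ is isomorphic to $\bigoplus_{s\in S}B$. If $X$
is finite, it follows that $|X_E|=|B|\,|E|=|X|\,|B|^{|S|}$. The structure
group of $X_E$ is then a group of permutations of a finite set.
\end{proof}

\begin{remark}
If $B$ is cyclic with generator $s$, we can simply take $E=P_s$. This
embeds the structure of~\cite[Example~6]{HK}, which has $p^2$ points and
base $\Z/p\Z$, in a coset space with $p^3$ points.
\end{remark}

\section{Higher dimensions}

The dimension enters decisively in Proposition~\ref{prop:delta}. The sets
$X_s$ carry structures of one dimension less than $X$, and parallelogram
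structures are described by abelian groups. Starting from dimension four,
the sets $X_s$ carry parallelepiped structures, which have no such
description, and our argument does not apply as it stands. For compact
structures of finite rank, an embedding theorem in all dimensions is
proved in~\cite{CGS}.

\end{document}
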